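\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Validity of a nonlocal variable coefficient modified KdV equation for the two-layer fluid system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal variable coefficient modified KdV (VCmKdV) equation with shifted parity and delayed time reversal has been linked to the two-layer quasi-geostrophic system by formal expansions. We derive it in a channel, where the shear flow determines all its coefficients, and we prove that it is valid. Every Schwartz solution describes an exact solution of the nonlocal two-layer system, with error $O(\e^2)$ for waves of amplitude $\e$, on the whole interval $|t|\le T\e^{-3}$ with $T$ arbitrary. This holds for every mode without a critical layer whose quadratic coefficient is $O(\e)$, provided that the potential vorticity gradient is positive. For the gravest mode and constant $\beta$, explicit two-term initial data suffice.
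\end{abstract}

\maketitle

\section{Introduction}

Model equations of KdV type are useful because their solutions are expected to describe solutions of much harder systems. After the nonlocal Schr\"odinger equation of Ablowitz and Musslimani \cite{AM}, many such models were given nonlocal versions. In the Alice-Bob systems \cite{LH,LLJ}, a field interacts with its own image under a shifted parity and a delayed time reversal. Equations of this kind have been extracted from geophysical models by the multiple scale method \cite{LH,TLH}.

Liu \cite{Liu} applied this method to the two-layer system \cite{Ped}
\begin{equation}\label{QG}
q_{jt}+J\{\psi_j,q_j\}+\beta\psi_{jx}=0,\qquad q_j=\psi_{jxx}+\psi_{jyy}+F(\psi_{3-j}-\psi_j),\qquad j=1,2,
\end{equation}
where $J\{f,g\}=f_xg_y-f_yg_x$, under the constraint
\begin{equation}\label{PT}
\psi_2(x,y,t)=\psi_1(-x+x_0,y,-t+t_0).
\end{equation}
We set $x_0=t_0=0$ by a translation. The result of Ref.~\cite{Liu} is the nonlocal VCmKdV equation
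\begin{equation}\label{Liu}
A_\tau+(e_2A^2+e_3A+e_8B+e_4)A_\xi+(e_5A+e_6B+e_7)B_\xi+e_1A_{\xi\xi\xi}+e_9A=0,
\end{equation}
with $B(\xi,\tau)=A(-\xi,-\tau)$, together with several explicit solutions. No boundary condition is imposed there, so the $e_i(\tau)$ remain arbitrary. The error of the resulting approximation to Eq.~\eqref{QG} is not estimated.

The classical derivations of KdV and mKdV equations for Rossby waves \cite{Long,Red}, and of coupled KdV equations for two layers \cite{GG,LTHT}, are also formal. Such derivations need care: in meridionally unbounded domains the expected equations need not arise \cite{GP}. Error bounds in the KdV scaling are known for water waves \cite{SW} and for other systems; see Ref.~\cite{ST} for recent work. For internal waves in the mKdV scaling, Ref.~\cite{Duc} proves consistency. We know of no error bound for Rossby waves on the mKdV time scale. The difficulty is that a wave of amplitude $\e$ and length $\e^{-1}$ has gradients of size $\e^2$. A direct energy estimate therefore reaches times of order $\e^{-2}$, whereas the mKdV dynamics takes a time of order $\e^{-3}$.

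Here we prove that the approximation holds on this longer scale. The main step is an estimate for the linearized flow, uniform in $\e$. It combines a norm modeled on wave action \cite{BG} with a weight of the type used by Kato \cite{Kato} and Alinhac \cite{Ali}. The approximate solutions contain a long low shelf, a feature known from perturbed KdV theory \cite{KN} and related to the transport corrections of Ref.~\cite{Wri}. For the gravest mode we also use Arnold's energy-Casimir method \cite{Arn}, in a relative form as in Ref.~\cite{Bre} and with the Legendre transform as in Ref.~\cite{WG}.

Section II derives the equation and states the two theorems. Section III solves it and constructs approximations of arbitrary order. Section IV proves the theorems, Sect.~V applies them to a jet, and Sect.~VI discusses their scope.

\section{Derivation of the nonlocal VCmKdV equation in a channel}

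\subsection{Scaling and hypotheses}

Let $x\in\mathbb R$ and $0<y<1$, and put
\[
\psi_j=-\int_0^yU\,dy+\phi_j,\qquad \phi_j=0\ \text{ at }y=0,1,
\]
\[
\tau=\e^3t,\qquad \xi=\e\Big(x-\int_0^tc\,dt\Big),\qquad F=\e^2F_0(\tau).
\]
The functions $\beta(\tau)$, $c(\tau)$ and $F_0(\tau)\ge0$ are smooth and even on $[-T,T]$. Constant $\beta$ and $F_0$ give the usual autonomous system. The shear $U(y)$ is smooth. We allow $U$, $\beta$, $c$ and the mode $G$ below to depend smoothly on $\e\in[0,\e_0]$ as well. With a prime for $\p_y$, set
\[
V=U-c,\qquad Q=\beta y-U',\qquad b=Q',\qquad \kappa=b/V,\qquad m=\kappa'/V .
\]
We make three assumptions.
\begin{itemize}
\item[(H1)] $b>0$ and $V>0$ on $[0,1]\times[-T,T]$.
\item[(H2)] There is a smooth $G(y,\tau)$, even in $\tau$, with $G''+\kappa G=0$ and $G=0$ at $y=0,1$. We put $g=G/V$ and normalize $\int_0^1bg^2dy=1$.
\item[(H3)] The coefficient $\mu=\int_0^1mG^3dy$ vanishes at $\e=0$ for all $\tau$.
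\end{itemize}
When $b>0$, a mode with $V<0$ cannot exist, so (H1) and (H2) admit every mode without a critical layer. Condition (H3) is what makes the cubic term relevant. It holds whenever $U$ and $G$ are symmetric about $y=1/2$ at $\e=0$.

Write $\{f,h\}=f_\xi h_y-f_yh_\xi$, $\nabla_\e=(\e\p_\xi,\p_y)$ and $(\mathsf C\phi)_j=\phi_j-\phi_{3-j}$. Equation \eqref{QG} becomes
\begin{equation}\label{N}
\cN(\phi):=\e^2\omega_\tau+V\omega_\xi+b\phi_\xi+\{\phi,\omega\}=0,\qquad
\omega=\phi_{yy}+\e^2\phi_{\xi\xi}-\e^2F_0\mathsf C\phi .
\end{equation}
Formulas without a layer index hold in each layer. The norm $\|\cdot\|$ and the product $(\cdot,\cdot)$ are those of $L^2(d\xi\,dy)$, summed over the layers. Constants $C$ do not depend on $\e$. The constraint \eqref{PT} reads $\mathcal P\phi=\phi$, where
\[
(\mathcal P\phi)_j(\xi,y,\tau)=\phi_{3-j}(-\xi,y,-\tau),\qquad \cN(\mathcal P\phi)=-\mathcal P\cN(\phi).
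\]

The total potential vorticity $\Omega=Q+\omega$ is carried by a divergence-free flow, with source $\beta_\tau y$. Hence
\begin{equation}\label{Linf}
\|\omega(\tau)\|_{L^\infty}\le\|\omega(0)\|_{L^\infty}+C .
\end{equation}
Also $\|\omega\|$ grows at most exponentially. The classical argument for the planar Euler equation \cite{MB} then gives a unique solution on $[-T,T]$ for each $\omega(0)\in H^3$. By uniqueness, it satisfies Eq.~\eqref{PT} as soon as $\omega_2(\xi,y,0)=\omega_1(-\xi,y,0)$.

\subsection{Multiple scale expansion}

Let $\Lambda f=Vf''+bf$ and $\Pi f=\int_0^1fg\,dy$. The Dirichlet problem $\Lambda f=h$ is solvable exactly when $\Pi h=0$, and its solution is unique up to a multiple of $G$. Since $\Pi(\kappa G)=1$, we can define $G_2$ by
\[
2\Lambda G_2=\kappa'G^2-\mu\kappa G,\qquad G_2=0\ \text{ at }y=0,1,\qquad \int_0^1GG_2\,dy=0 .
\]
We substitute
\begin{equation}\label{ansatz}
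\phi=\e\,\alpha(\xi,\tau)G+\e^2\alpha^2G_2+\e^3\chi(\xi,y,\tau)
\end{equation}
into Eq.~\eqref{N}. The terms of order $\e$ cancel. Because $GG'''-G'G''=-\kappa'G^2$, those of order $\e^2$ add up to $-\e^2\mu\kappa G\alpha\alpha_\xi$, which is $O(\e^3)$. The coefficient of $\e^3\alpha^2\alpha_\xi$ is
\[
GG_2'''-2G'G_2''+2G_2G'''-G_2'G''=\tfrac12m'G^3-3\kappa'GG_2+O(\e).
\]
Thus $\cN(\phi)=\e^3W$, where
\begin{equation}\label{W}
W=\e^2\chi_{yy\tau}+\Lambda\chi_\xi+P(\alpha)+\e R(\alpha,\chi),
\end{equation}
\[
P(\alpha)=-(\alpha\kappa G)_\tau+VG(\alpha_{\xi\xi}-F_0\mathsf C\alpha)_\xi-\frac\mu\e\kappa G\alpha\alpha_\xi+\big(\tfrac12m'G^3-3\kappa'GG_2\big)\alpha^2\alpha_\xi .
\]
Here $R$ is a differential polynomial with uniformly smooth coefficients. Each of its monomials contains $\alpha$ or a derivative of $\alpha$, or a $\xi$-derivative of $\chi$, or a factor $\e^2$.

Projection gives $\Pi P(\alpha)=-\mathcal M(\alpha)+O(\e)$, with
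\[
\mathcal M(\alpha)=\alpha_\tau+(e_2\alpha^2+e_3\alpha)\alpha_\xi+e_1(\alpha_{\xi\xi}-F_0\mathsf C\alpha)_\xi+e_9\alpha .
\]
The coefficients, all evaluated at $\e=0$, are
\begin{equation}\label{coef}
\begin{aligned}
e_1&=-\int_0^1G^2dy,& e_2&=\int_0^1\big(3mG^2G_2-\tfrac12m'G^3g\big)dy,\\
e_3&=\p_\e\mu,& e_9&=\tfrac12\beta_\tau\int_0^1g^2dy .
\end{aligned}
\end{equation}
The formula for $e_9=\Pi[(bg)_\tau]$ follows by differentiating the normalization. For $\alpha=(A_1,A_2)=(A,B)$, the condition $\mathcal M(\alpha)=0$ is the nonlocal VCmKdV equation
\begin{equation}\label{mkdv}
A_\tau+(e_2A^2+e_3A+e_4)A_\xi+e_7B_\xi+e_1A_{\xi\xi\xi}+e_9A=0,\qquad e_7=-e_4=e_1F_0 .
\end{equation}
This is Eq.~\eqref{Liu} with $e_5=e_6=e_8=0$ and with all other coefficients determined.

Reference \cite{Liu} takes $\beta=O(\e^2)$ and $F=\e F_0$. The walls force us to change both choices. For $\beta=O(\e^2)$ the leading mode equation is $VG''=V''G$. Its solution $V\int_0^yV^{-2}dy$ cannot vanish at $y=1$ unless $V$ has a zero. For $F=\e F_0$ with $F_0>0$, solvability at order $\e^2$ requires $F_0(B-A)_\xi\int G^2dy=\mu AA_\xi$, and the same relation with $A$ and $B$ exchanged. For nonzero localized waves these give $\mu=0$ and $B=A$, so the nonlocality disappears.

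\subsection{Main results}

Fix a real Schwartz function $A_0$ and any $T>0$. Let $A$ be the solution of Eq.~\eqref{mkdv} with $A(\xi,0)=A_0(\xi)$, which exists by Lemma~\ref{lemA}. For each $N$, Proposition~\ref{approx} provides an approximation $\phi^a$ with potential vorticity $\omega^a$ and with residual $O(\e^N)$.

\begin{theorem}\label{main}
Assume (H1)--(H3). For all small $\e>0$, the nonlocal system \eqref{QG}, \eqref{PT} has an exact solution such that
\begin{equation}\label{bound}
\sup_{|t|\le T\e^{-3}}\ \sup_{x,y}\Big|\psi_j+\int_0^yU\,dy-\e A_j(\xi,\tau)G(y,\tau)\Big|\le C\e^2,\qquad j=1,2 .
\end{equation}
More precisely, fix $N\ge41$. For small $\e$, every solution of Eq.~\eqref{N} with
\[
\omega(0)\in H^3,\qquad \|\omega(0)\|_{L^\infty}\le1,\qquad \|\omega(0)-\omega^a(0)\|\le\e^{N-2}
\]
satisfies Eq.~\eqref{bound}, and $\|\omega(\tau)-\omega^a(\tau)\|\le C\e^{N-12}$ for $|\tau|\le T$.
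\end{theorem}

\begin{theorem}\label{grave}
Assume in addition that $\beta$ is constant and that $G>0$ in $(0,1)$. There is $\delta_0>0$ with the following property for small $\e$. If $0\le\delta\le\delta_0$, $\omega(0)\in H^3$ and
\[
\big\|\omega_j-\e A_jG''-\e^2A_j^2G_2''\big\|\le\delta\e^2\quad\text{at }\tau=0,\qquad j=1,2,
\]
then Eq.~\eqref{bound} holds with right side $C\e(\e+\delta)$. In particular, Eq.~\eqref{bound} holds for the initial data $\phi_j=\e A_jG+\e^2A_j^2G_2$.
\end{theorem}

From now on, when the layer index is omitted, $A$ stands for $A_j$.

\section{Solutions of the VCmKdV equation and approximations of arbitrary order}

\subsection{Global solutions}

Let $\cS$ be the class of smooth functions of $(\xi,y,\tau)$, possibly depending on $\e$, that are Schwartz in $\xi$ with all seminorms of all derivatives bounded uniformly in $(y,\tau,\e)$.

\begin{lemma}\label{lemA}
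Equation \eqref{mkdv} has a unique solution $A\in\cS$ with $A(\xi,0)=A_0(\xi)$. For $y$-independent $s\in\cS$, the linearized problem $\mathcal M'(A)a=s$, $a|_{\tau=0}=0$, has a solution in $\cS$.
\end{lemma}

\begin{proof}
We solve the local system $\mathcal M(\alpha)=0$ with data $(A_0(\xi),A_0(-\xi))$. The coefficients $e_1,e_2,e_3$ are even and $e_9$ is odd, so uniqueness gives $\alpha_2(\xi,\tau)=\alpha_1(-\xi,-\tau)$.

Multiplying by $\exp\int e_9d\tau$ and taking $\int e_1d\tau$ as time, we obtain
\[
u_\tau+u_{\xi\xi\xi}-F_0\mathsf Cu_\xi+n(u,\tau)u_\xi=0,
\]
where $n$ is quadratic in $u$ and $n(0,\tau)=0$. The linear part is skew-adjoint. The energy method \cite{Kato} therefore gives a unique local solution in every $H^s$, $s\ge2$, which persists while its $H^2$ norm is bounded.

The $L^2$ norm is conserved. Let $\p_u^2n_2=n$, with $n_2=O(u^3)$. The Hamiltonian
\[
\int\Big[\sum_j\big(\tfrac12u_{j\xi}^2-n_2(u_j,\tau)\big)+\tfrac12F_0(u_1-u_2)^2\Big]d\xi
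\]
changes only through its explicit dependence on $\tau$. Since $\int u^4\le\|u\|^3\|u_\xi\|$, the $H^1$ norm stays bounded. In the derivative of $\sum_j\int(u_{j\xi\xi}^2-\frac53nu_{j\xi}^2)d\xi$, the terms $\int n_uu_\xi u_{\xi\xi}^2$ cancel, as in Ref.~\cite{Kato}. The other terms are at most $C(1+\|u_{\xi\xi}\|^2)$. This bounds the $H^2$ norm.

Decay follows by induction on $l$ in the energy estimate for $\xi^l\p_\xi^ku$, because commuting $\xi^l$ with the linear part lowers the power of $\xi$. The same estimates apply to the linearized problem.
\end{proof}

\subsection{The shelf}

The higher corrections need not decay on the scale $\xi\sim1$. To describe them, put $\zeta=\e^2\xi$ and $h=\tanh\xi$, and define
\[
\cF=\{f_0(\xi)+f_1(\zeta)+h\,f_2(\zeta):\ f_0,f_1,f_2\in\cS\},\qquad \cR=\cS+\e^2\cF .
\]
Then $\cF$ is an algebra, $\cS$ and $\cR$ are ideals in it, and $\p_\xi\cF\subset\cR$. With all their derivatives, elements of $\cF$ are $O(1)$ in $L^\infty$ and $O(\e^{-1})$ in $L^2$. Elements of $\cR$ are $O(1)$ in $L^1_\xi$, $L^2$ and $L^\infty$.

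If a function in one of these classes vanishes on the walls, we may assume that each of its components does: subtract from each one the linear interpolant in $y$ of its wall values. For smooth coefficient functions, $O(\e^k)$ will mean a uniform bound on every derivative.

\begin{lemma}\label{shelf}
Let $s\in\cS$ and $f\in\cF$ vanish on the walls.

(i) If $\Pi s=0$, there is $\chi\in\cF$ with $\chi=\chi_{yy}=0$ on the walls and
\[
\e^2\chi_{yy\tau}+\Lambda\chi_\xi-s-\e^2f\in\e^2\cS .
\]

(ii) There is $\sigma\in\cF$, vanishing on the walls, with $\e^2\sigma_\tau+V\sigma_\xi-s-\e^2f\in\e^2\cS$.
\end{lemma}

\begin{proof}
We look for $\chi=\chi_0(\xi)+\chi_1(\zeta)+h\chi_2(\zeta)$. Let $\mathcal A=\p_\tau\p_y^2+\Lambda\p_\zeta$. First solve the Dirichlet problems
\[
\Lambda v_0=\tfrac12\int_{\mathbb R}s\,d\xi,\qquad \Lambda v_{i+1}=\p_\zeta^if_2|_{\zeta=0}-v_{iyy\tau},\qquad i\ge0 .
\]
Each $v_i$ is determined up to a term $\gamma_i(\tau)G$. The solvability condition for $v_{i+1}$ prescribes $\gamma_{i\tau}+\gamma_i\Pi[(\kappa G)_\tau]$, so it can always be met. By Borel's construction there is $\chi_2\in\cS$ with $\p_\zeta^i\chi_2|_{\zeta=0}=v_i$. Then $d=\mathcal A\chi_2-f_2$ vanishes to infinite order at $\zeta=0$, and $d\,{\rm sgn}\,\zeta\in\cS$.

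Next solve $\mathcal A\chi_1=f_1-d\,{\rm sgn}\,\zeta$ with zero data at $\tau=0$. After a Fourier transform in $\zeta$, the function $w=\chi_{1yy}$ obeys an ordinary differential equation in $L^2(0,1)$. Its generator is $-ik(V-bK_0)$, where $K_0=(-\p_y^2)^{-1}$ with Dirichlet conditions. The operator $V-bK_0$ is symmetric in $L^2(dy/b)$, so the propagator is bounded uniformly in $k$. Derivatives in $k$, $y$ and $\tau$ are estimated inductively and cost only powers of $k$. Hence $\chi_1\in\cS$.

Finally solve $\Lambda\chi_0=\int_{-\infty}^\xi(s-h_\xi\Lambda v_0)\,d\xi$. The integrand has zero integral over $\mathbb R$ and zero projection, so we can take $\chi_0\in\cS$. The expression in (i) now equals
\[
\e^2(\chi_{0yy\tau}-f_0)+h_\xi\Lambda\big(\chi_2(\zeta)-v_0\big)+\e^2(h-{\rm sgn}\,\xi)\,d(\zeta),
\]
which lies in $\e^2\cS$. Restricting the defining equations to the walls shows that $v_{iyy}$, $\chi_{1yy}$ and $\chi_{0yy}$ vanish there.

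For (ii), replace $\p_y^2$ by $1$ and $\Lambda$ by $V$. No solvability condition arises.
\end{proof}

\subsection{Approximate solutions}

\begin{proposition}\label{approx}
For each $N\ge3$ there is $\phi^a=\mathcal P\phi^a$ of the form \eqref{ansatz}, with $\alpha\in A+\e\cS$, $\alpha=A$ at $\tau=0$ and $\chi\in\cF$, such that
\[
\phi^a=\omega^a=0\ \text{ on the walls},\qquad \cN^a:=\cN(\phi^a)\in\e^N\cR .
\]
If $\beta$ is constant, then $\chi\in\cS+\e\cF$. Moreover, put $\Omega^a=Q+\omega^a$ and $\cD=\e^2\p_\tau+V\p_\xi+\{\phi^a,\cdot\}$. In each layer there is a function $Z$, equal to $y$ on the walls, with
\begin{equation}\label{Z}
Z=y-\e Ag+O(\e^2),\qquad \Omega^a=Q(Z,\tau)+O(\e^3),\qquad \cD Z\in\e^N\cR .
\end{equation}
\end{proposition}

\begin{proof}
Start from $\alpha=A$ and $\chi=0$. Then $W\in\cS$ and $\Pi W\in\e\cS$. At every stage $\phi^a$ and $\phi^a_{yy}$ vanish on the walls, and hence so does $W$.

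Suppose that $W=\e^k(s+\e^2f)$ with $s\in\cS$ and $f\in\cF$. If $k\ge1$, add $\e^ka$ to $\alpha$, where $\mathcal M'(A)a=\Pi s$ and $a|_{\tau=0}=0$. This changes $W$ by an element of $\e^kP'(A)a+\e^{k+1}\cS$. So for every $k\ge0$ we may assume $\Pi s\in\e\cS$.

Apply Lemma~\ref{shelf}(i) to $s-\kappa G\,\Pi s$ and $f$, and subtract $\e^k$ times the result from $\chi$. By the structure of $R$, the term $\e R$ in Eq.~\eqref{W} changes by an element of $\e^{k+1}\cR$. Thus $W\in\e^{k+1}\cR$, and we iterate.

The linear operators used here anticommute with $\mathcal P$. We may therefore replace $s$ and $f$ by their odd parts and each correction by its even part, which keeps $\mathcal P\phi^a=\phi^a$. If $\beta$ is constant, $P(A)$ is the $\xi$-derivative of an element of $\cS$. The first correction can then be taken in $\cS$, by solving $\Lambda\chi_\xi=\kappa G\,\Pi P(A)-P(A)$.

For $Z$, start from $y+\omega^a/b-b'(\omega^a)^2/(2b^3)$. This function has the first two properties in Eq.~\eqref{Z}. Since $\cD y=\phi^a_\xi$ and $\cD\omega^a=\cN^a-b\phi^a_\xi$, its image under $\cD$ lies in $\e^3\cR$. We also have $\{\phi^a,\cF\}\subset\e\cR$. Each application of Lemma~\ref{shelf}(ii) therefore gains a factor $\e$, through a correction in $\e^3\cF$ that vanishes on the walls.
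\end{proof}

\section{Exact solutions of the nonlocal two-layer fluid system}

Let $K=(\nabla_\e^*\nabla_\e)^{-1}$ and $K_F=(\nabla_\e^*\nabla_\e+\e^2F_0\mathsf C)^{-1}$, with Dirichlet conditions. Uniformly in $\e$, both operators gain two derivatives $\nabla_\e$. The errors $r=\omega-\omega^a$ and $\varphi=\phi-\phi^a=-K_Fr$ satisfy
\begin{equation}\label{err}
\cD r+\{\varphi,\Omega^a\}+\{\varphi,r\}=-\cN^a .
\end{equation}

\subsection{The general case with variable coefficients}

We first estimate the adjoint of the linear part of Eq.~\eqref{err}, and then treat the nonlinear term by duality.

\subsubsection{Straightening the potential vorticity contours}

In each layer use $z=Z(\xi,y,\tau)$ as a coordinate, with inverse $y=Y=z+\e Ag+O(\e^2)$. Define
\[
(\cT f)(\xi,z)=f(\xi,Y),\qquad u=\cT(V-\phi^a_y),\qquad \cK=\cT K_F\cT^* .
\]
Then $\cT^*f=Z_y\cT^{-1}f$. Also $\tilde\Omega:=\cT\Omega^a=Q(z,\tau)+\e^3p$ with $p=O(1)$. In these coordinates, $V$, $b$, $g$, $\nabla_\e$ and the bracket refer to $z$. Consider
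\begin{equation}\label{adj}
\e^2\theta_\tau+u\theta_\xi=\cK\{\theta,\tilde\Omega\}.
\end{equation}
For fixed $\e$ this is a transport equation with a perturbation that is bounded on $H^2$. It is thus well posed in $H^2$, in both time directions. The function $\Theta=\cT^{-1}\theta$ satisfies
\begin{equation}\label{adj2}
\cD\Theta-K_F\{\Theta,\Omega^a\}=(\cD Z)\,\cT^{-1}\theta_z .
\end{equation}
With $\eta=b^{1/2}\theta$, Eq.~\eqref{adj} takes the form
\begin{equation}\label{eta}
\e^2\eta_\tau+L\eta_\xi=\e^2\mathcal B\eta,\qquad L=u-b^{1/2}\cK b^{1/2},\qquad
\mathcal B\eta=\frac{\beta_\tau}{2b}\eta+\e b^{1/2}\cK\{b^{-1/2}\eta,p\}.
\end{equation}
The operator $L$ is symmetric. To expand it, define the following operators on $L^2(0,1)$:
\[
L_0(k)=V-b^{1/2}(k^2-\p_z^2)^{-1}b^{1/2},\qquad I(k)=\binom{ik}{\p_z}(k^2-\p_z^2)^{-1}b^{1/2},
\]
\[
\ell(k,k')=-Vg'+I(k)^*\,g'\,{\rm diag}(1,-1)\,I(k') .
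\]
The function $\ell$ and its first derivatives are bounded, and $\|L_0(k)-L_0(0)\|\le Ck^2$. Put $\mathsf L=L_0(0)$ and $\ell_0=\ell(0,0)$.

\begin{lemma}\label{expand}
We have $L=L_0(-i\e\p_\xi)+\e L_1+\e^2L_2$, where $L_1$ acts in each layer with Fourier kernel $\hat A(k-k')\ell(\e k,\e k')$. The operators $L_2$, $[\p_\xi,L_2]$, $\mathcal B$ and $[\p_\xi,\mathcal B]$ are bounded on $L^2$ uniformly in $\e$. The kernel of $\mathsf L$ is spanned by $b^{1/2}g$, and $\mathsf L$ is uniformly invertible on its orthogonal complement. Finally,
\begin{equation}\label{null}
\int_0^1b^{1/2}g\;\ell_0(b^{1/2}g)\,dz=\mu=O(\e).
\end{equation}
\end{lemma}

\begin{proof}
First, $u=V+\e A(V'g-G')+O(\e^2)=V-\e AVg'+O(\e^2)$. Changing variables in the Dirichlet form gives $\cT K\cT^*=K_{\mathsf a}:=(\nabla_\e^*(1+\mathsf a)\nabla_\e)^{-1}$, where
\[
1+\mathsf a=\begin{pmatrix}Y_z&-\e Y_\xi\\-\e Y_\xi&(1+\e^2Y_\xi^2)/Y_z\end{pmatrix},\qquad
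\mathsf a=\e Ag'\,{\rm diag}(1,-1)+O(\e^2).
\]
Now use the identities
\[
K_{\mathsf a}=K-K\nabla_\e^*\mathsf a\nabla_\e K+K\nabla_\e^*\mathsf a\nabla_\e K_{\mathsf a}\nabla_\e^*\mathsf a\nabla_\e K,\qquad
[\p_\xi,K_{\mathsf a}]=-K_{\mathsf a}\nabla_\e^*\mathsf a_\xi\nabla_\e K_{\mathsf a}.
\]
They give the stated $L_0$ and $L_1$, with a remainder that has the required bounds.

The coupling contributes $\cK-K_{\mathsf a}=-\e^2F_0\cT K\mathsf C(\cT K_F)^*$. We have $[\p_\xi,\cT]=Y_\xi\cT\p_y$, and $Y_\xi=0$ on the walls. Hence $\cT K$, $\cT K_F$ and their commutators with $\p_\xi$ are bounded from $L^2$ to $H^1_0$, normed by $\|\nabla_\e\cdot\|$. This proves the claim for $L_2$.

It also shows that the symmetric operators $\cK$ and $[\p_\xi,\cK]$ are bounded from $L^2$ to $H_0^1$. By duality they are bounded from $H^{-1}$ to $L^2$. Since $\e\{\theta,p\}=\e\p_\xi(p_z\theta)-\e\p_z(p_\xi\theta)$, the claim for $\mathcal B$ follows.

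The equation $\mathsf Lf=0$ says that $K_0b^{1/2}f$ is a Dirichlet solution of the mode equation. So the kernel is spanned by $b^{1/2}g$. Moreover $\mathsf L$ is a compact perturbation of $V>0$ and is continuous in $(\tau,\e)$, which gives uniform invertibility. The integral in Eq.~\eqref{null} equals
\[
-\int_0^1g'(\kappa G^2+G'^2)\,dz=\int_0^1g\kappa'G^2dz=\mu. \qedhere
\]
\end{proof}

\subsubsection{The uniform linear estimate}

Let $\jp k=(1+k^2)^{1/2}$, $\Sigma=(1-\p_\xi^2)^{1/2}$ and $\|f\|_s=\|\Sigma^sf\|$.

\begin{proposition}\label{key}
Every $H^2$ solution of Eq.~\eqref{adj} satisfies, for $\tau,\tau_1\in[-T,T]$,
\[
\|\theta(\tau)\|_{1/2}\le C\|\theta(\tau_1)\|_{1/2},\qquad \|\theta(\tau)\|_{H^1}\le C\e^{-6}\|\theta(\tau_1)\|_{H^1}.
\]
\end{proposition}

\begin{proof}
Put $v=\Sigma\eta$ and $w=\Sigma^{-1}\eta$, and define
\[
E=\|\eta\|_{1/2}^2=\|v\|_{-1/2}^2,\qquad M=(\arctan\xi\;\mathsf Lw,w),\qquad S=\|\jp\xi^{-1}\mathsf Lw\| .
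\]

\emph{Step 1: the derivative of $E$.} Let $X=\p_\xi\Sigma^{-1}$. It is skew-adjoint, with symbol $i\gamma(k)$, where $\gamma(k)=k/\jp k$. By interpolation, $\mathcal B$ is bounded in $\|\cdot\|_{1/2}$. Equation \eqref{eta} gives
\[
\e^2E_\tau=([X,L]v,v)+O(\e^2E),
\]
and $L_0(-i\e\p_\xi)$ commutes with $X$.

To treat $L_2$, let $\mathcal G_\pm=(\jp s\pm\p_\xi)^{-1}$. Then $X=\pi^{-1}\int_0^\infty(\mathcal G_--\mathcal G_+)ds$, so
\[
[X,L_2]=\frac1\pi\sum_\pm\int_0^\infty\mathcal G_\pm[\p_\xi,L_2]\mathcal G_\pm\,ds .
\]
Since $\mathcal G_\pm^*=\mathcal G_\mp$ and $\frac2\pi\int_0^\infty\|\mathcal G_\pm v\|^2ds=E$, we obtain $|([X,L_2]v,v)|\le CE$.

To treat $L_1$, note that $\gamma'=\jp k^{-3}$, whence
\begin{equation}\label{gam}
|\gamma(k)-\gamma(k')|\le C\jp{k-k'}^4\jp{k'}^{-3}.
\end{equation}
Replacing $\ell(\e k,\e k')$ by $\ell_0$ changes the kernel of $[X,L_1]$ by at most $C\e\jp{k-k'}^{-2}\jp k^{-1/2}\jp{k'}^{-1/2}$. By Schur's test,
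\[
([X,L_1]v,v)=([X,A]\ell_0v,v)+O(\e E).
\]
Split $v=v_0+v_\perp$, where $v_0$ is the projection on $b^{1/2}g$ in the variable $z$. The contribution of the pair $(v_0,v_0)$ is $O(\e E)$, by Eq.~\eqref{null}. The operator $[X,A]$ is symmetric and acts only in $\xi$, so the other contributions are at most $CE^{1/2}\|[X,A]\Sigma^2w_\perp\|_{1/2}$.

By Eq.~\eqref{gam}, the kernel of $\Sigma^{1/2}[X,A]\Sigma^2$ and its $k'$-derivative are $O(\jp{k-k'}^{-2})$. Hence $\Sigma^{1/2}[X,A]\Sigma^2\jp\xi$ is bounded on $L^2$. Also $\|\jp\xi^{-1}w_\perp\|\le CS$ by Lemma~\ref{expand}. We conclude that
\begin{equation}\label{Edot}
\e^2|E_\tau|\le C\e SE^{1/2}+C\e^2E .
\end{equation}

\emph{Step 2: the derivative of $M$.} We have
\[
\e^2w_\tau+\mathsf Lw_\xi=-\e\Sigma^{-1}L_1\eta_\xi+f,\qquad
f=\Sigma^{-1}\big[(\mathsf L-L_0(-i\e\p_\xi)-\e^2L_2)\eta_\xi+\e^2\mathcal B\eta\big].
\]
By interpolation and symmetry, $L_2$ is bounded in $\|\cdot\|_{-1/2}$. Hence $\|f\|_{-3/2}\le C\e^2E^{1/2}$, while $\|\arctan\xi\,\mathsf Lw\|_{3/2}\le CE^{1/2}$.

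The kernel of $\Sigma^{-1}L_1\p_\xi$ and its $k$-derivative are $O(\jp{k-k'}^{-2})$, so $\jp\xi\Sigma^{-1}L_1\p_\xi$ is bounded on $L^2$. Finally $-2(\arctan\xi\,\mathsf Lw,\mathsf Lw_\xi)=S^2$, and $\mathsf L_\tau$ is bounded. Therefore
\begin{equation}\label{Mdot}
\e^2M_\tau\ge S^2-C\e SE^{1/2}-C\e^2E .
\end{equation}

\emph{Step 3: combination.} Since $|M|\le CE$, we can fix $\nu>0$ such that $E\pm\nu M$ lie between $E/2$ and $2E$. Equations \eqref{Edot} and \eqref{Mdot} give
\[
\e^2(E-\nu M)_\tau\le-\nu S^2+C\e SE^{1/2}+C\e^2E\le C\e^2E .
\]
Gronwall's lemma proves the first estimate for $\tau\ge\tau_1$. For $\tau\le\tau_1$, use $E+\nu M$.

\emph{Step 4: the $H^1$ bound.} Let $f_*=\cK\{\theta,\tilde\Omega\}$. The operator $\cK$ is bounded from $H^{-1}$ to $H^1_0$, so $\|\nabla_\e f_*\|\le C\e^{-1}\|\theta\|$. Differentiating Eq.~\eqref{adj} gives
\[
(\e^2\p_\tau+u\p_\xi)(u\theta_\xi)=uf_{*\xi}+\e^2u_\tau\theta_\xi,\qquad
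(\e^2\p_\tau+u\p_\xi)\theta_z=f_{*z}-u_z\theta_\xi .
\]
The operator $u\p_\xi$ is skew-adjoint for the measure $d\xi\,dz/u$, and $u_\tau=O(1)$. Energy estimates in this measure yield first $\|\theta_\xi\|\le C\e^{-4}\|\theta(\tau_1)\|_{H^1}$, and then $\|\theta_z\|\le C\e^{-6}\|\theta(\tau_1)\|_{H^1}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

We treat $\tau\ge0$; negative times are handled in the same way. Fix $\tau_1\in[0,T]$ and let $\rho=\sup_{[0,\tau_1]}\|r\|$. Solve Eq.~\eqref{adj} with $\Theta(\tau_1)=K_Fr(\tau_1)=-\varphi(\tau_1)$. Then
\[
(r,\Theta)|_{\tau_1}\ge\|\nabla_\e\varphi(\tau_1)\|^2,\qquad \sup_\tau\|\Theta\|_{H^1}\le C\e^{-7}\|\nabla_\e\varphi(\tau_1)\| .
\]
Integration by parts gives $(\{\varphi,\Omega^a\},\Theta)=(r,K_F\{\Theta,\Omega^a\})$. Hence, by Eqs.~\eqref{err} and \eqref{adj2},
\[
\e^2\frac{d}{d\tau}(r,\Theta)=\big(r,(\cD Z)\cT^{-1}\theta_z\big)+(r,\{\varphi,\Theta\})-(\cN^a,\Theta).
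\]
Equation \eqref{Linf} gives $\|r\|_{L^4}\le C\|r\|^{1/2}$. Moreover $\|\nabla\varphi\|_{L^4}\le C\|\varphi\|_{H^2}\le C\e^{-2}\|r\|$. Integrating from $0$ to $\tau_1$, we find
\[
\|\nabla_\e\varphi(\tau_1)\|\le C\e^{-7}\big(\e^{N-2}(1+\rho)+\e^{-4}\rho^{3/2}\big).
\]
The transport terms in Eq.~\eqref{err} preserve the $L^2$ norm, so
\[
\e^2\frac{d}{d\tau}\|r\|\le C\e^{-1}\|\nabla_\e\varphi\|+C\e^N .
\]
Combining the last two estimates gives
\[
\rho\le C\e^{N-12}(1+\rho)+C\e^{-14}\rho^{3/2}.
\]
For $N\ge41$ we have $\e^{-14}(\e^{N-12})^{1/2}\le\e^{1/2}$. By continuity in $\tau_1$, it follows that $\rho\le C\e^{N-12}$ on all of $[0,T]$.

Now $\|\varphi\|_{L^\infty}\le C\e^{-2}\rho$ and $\phi^a=\e AG+O(\e^2)$, which proves Eq.~\eqref{bound}. The choice $\omega(0)=\omega^a(0)$ gives a solution that satisfies Eq.~\eqref{PT}. \qed

\subsection{The gravest mode with constant $\beta$}

We prove Theorem~\ref{grave}, using Proposition~\ref{approx} with $N=6$. Since $\chi\in\cS+\e\cF$, the hypothesis gives $\|r(0)\|\le C(\delta+\e)\e^2$.

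Let $\Psi=\int_0^yV\,dy$. Choose smooth functions $\Gamma_1,\Gamma_2$ on $\mathbb R$ with
\[
\Gamma_1'(Q(y))=\Psi(y),\qquad \Gamma_2'(Q(y))=y .
\]
By (H1), we may take their second derivatives positive, and constant near $\pm\infty$. Write $\Gamma[r]=\Gamma(\Omega^a+r)-\Gamma(\Omega^a)-\Gamma'(\Omega^a)r$. Split $\varphi=a(\xi,\tau)G+\varphi^\perp$ with $\int_0^1G\varphi^\perp dy=0$. For a constant $\lambda$ to be fixed, put
\[
\mathcal H=\sum_j\iint\big(\Gamma_1[r]+\tfrac12r\varphi+\lambda\e^2\Gamma_2[r]\big),\qquad
\cE=\|\varphi^\perp_y\|^2+\e^2\|\varphi\|_{H^1}^2+\e^2\|r\|^2 .
\]

\emph{Lower bound for $\mathcal H$.} The Legendre transform $\Gamma_1^*$ has second derivative $\kappa(y)$ and third derivative $m(y)$ at the point $\Psi(y)$. Also $\Gamma_1'(\Omega^a)=\Psi-\e AG+O(\e^2)$. Young's inequality for $\Gamma_1$ and $\Gamma_1^*$ at the point $\Gamma_1'(\Omega^a)-\varphi$, followed by Taylor's formula, gives
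\[
\Gamma_1[r]+r\varphi\ge-\tfrac12(\kappa-\e AmG)\varphi^2+\tfrac16m\varphi^3-C(\e^2\varphi^2+\varphi^4).
\]
Next, $-(r,\varphi)\ge\|\nabla_\e\varphi\|^2$. Because $G>0$ is the ground state, $\iint(\varphi_y^2-\kappa\varphi^2)\ge C^{-1}\|\varphi_y^\perp\|^2$. Because $\int mG^3dy=O(\e)$,
\[
\Big|\e\iint AmG\varphi^2\Big|+\Big|\iint m\varphi^3\Big|\le C\|\varphi^\perp\|\big(\e\|\varphi\|+\|\varphi\|_{L^4}^2\big)+C\e^2\|\varphi\|^2+C\|\varphi\|_{L^4}^4 .
\]
These constants do not depend on $\lambda$, and $\|\varphi\|+\|\varphi_y\|\le C\|r\|$. Fixing $\lambda$ large and using $\|\varphi\|_{L^4}\le C\|\varphi\|_{H^1}$, we obtain
\begin{equation}\label{coer}
C^{-1}\cE-C\e^{-4}\cE^2\le\mathcal H\le C\|r\|^2 .
\end{equation}

\emph{The derivative of $\mathcal H$.} The exact flow conserves $\Omega$, so Eq.~\eqref{err} gives
\begin{align*}
\e^2\frac d{d\tau}\iint\Gamma[r]&=-(r,\{\varphi,\Gamma'(\Omega^a)\})+O(\e^6\|r\|),\\
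\e^2\frac d{d\tau}\tfrac12(r,\varphi)&=-(r,\{\varphi,\phi^a-\Psi\})+O(\e^4\|\varphi\|^2+\e^6\|r\|).
\end{align*}
Also $(r,\{\varphi,y\})=(r,\varphi_\xi)=0$. Therefore
\[
\e^2\mathcal H_\tau=-(r,\{\varphi,H\})+O(\e^2\cE+\e^6\|r\|),
\]
where
\[
H=H_0+\lambda\e^2\big(\Gamma_2'(\Omega^a)-y\big),\qquad H_0=\Gamma_1'(\Omega^a)-\Psi+\phi^a .
\]
The function $H$ vanishes on the walls. We claim that
\begin{equation}\label{H}
H=\e^3h_*(\xi,\tau)g+O(\e^4),\qquad h_*=\int_{-\infty}^\xi A_\tau\,d\xi-\lambda A .
\end{equation}
Indeed, $\{H_0,\Omega^a\}=\cN^a-\e^2\omega^a_\tau$, which means
\[
bH_{0\xi}\in\e^3A_\tau bg-\{H_0,\omega^a\}+\e^4\cR .
\]
Suppose that $H_{0\xi}$ and all its derivatives are $O(\e^k)$ in $L^1_\xi$, as is true for $k=1$. Then $H_0=O(\e^k)$, and $\{H_0,\omega^a\}$ is $O(\e^{k+1})$ in the same $L^1_\xi$ sense. Using this for $k=1,2,3$ and integrating in $\xi$ gives $H_0=\e^3g\int_{-\infty}^\xi A_\tau d\xi+O(\e^4)$. Since $\Gamma_2'(\Omega^a)-y=-\e Ag+O(\e^2)$, Eq.~\eqref{H} follows.

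Integration by parts now yields
\[
(r,\{\varphi,H\})=\sum_j\iint\big(H_{\xi y}\varphi_y^2-H_{yy}\varphi_\xi\varphi_y\big)+O(\e^5\|\varphi\|_{H^1}^2).
\]
The $O(\e^4)$ part of $H$ contributes at most $C\e^4\|\varphi\|_{H^1}^2$. Inserting $\e^3h_*g$ for $H$ and $aG$ for $\varphi$ gives $-\frac12\e^3\mu\int h_{*\xi}a^2d\xi$, by the identity that proved Eq.~\eqref{null}. This is $O(\e^4\|\varphi\|^2)$. The remaining terms contain $\varphi^\perp$. After moving any $\xi$-derivative off one such factor, they are at most $C\e^3\|\varphi^\perp_y\|\|\varphi\|_{H^1}$. Each of these bounds is $O(\e^2\cE)$, so
\[
|\mathcal H_\tau|\le C\cE+C\e^6 .
\]

Initially, both $\cE$ and $\mathcal H$ are at most $C(\delta+\e)^2\e^4$. For small $\delta_0$ and $\e$, Eq.~\eqref{coer}, Gronwall's lemma and continuity give $\cE\le C(\delta+\e)^2\e^4$ on $[-T,T]$. Finally, a sine expansion in $y$ shows that
\[
\|\varphi\|_{L^\infty}\le C(\|\varphi_\xi\|+\|\varphi_{yy}\|)\le C\e^{-1}\cE^{1/2}\le C\e(\delta+\e).
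\]
The two-term initial data satisfy the hypothesis with $\delta=O(\e)$. \qed

\section{An illustration: long waves on a parabolic jet}

Take $U=d\,(y-\frac12)^2+\e sy$, any smooth even $\beta(\tau)>0$, and an odd integer $n$. For $d=\e=0$ the $n$th mode is
\[
V=\frac{\beta}{(n\pi)^2},\qquad G=V\sqrt{2/\beta}\,\sin n\pi y .
\]
Its eigenvalue is simple and has a nonzero derivative with respect to $c$. The implicit function theorem therefore continues the mode to small $d$ and $\e$, so (H1) and (H2) hold. At $\e=0$ the mode is symmetric about $y=1/2$, so (H3) holds too.

Here $m=-bU'/V^3$, and at $\e=0$ both $m$ and $G_2$ are $O(d)$. Equation \eqref{coef} gives
\begin{align*}
e_1&=-\frac{\beta}{(n\pi)^4}+O(d),& e_2&=\frac{3d}{2\beta}+O(d^2),\\
e_3&=-\frac{8s}{3n\pi}\sqrt{\frac2\beta}+O(d),& e_9&=\frac{\beta_\tau}{2\beta}+O(d).
\end{align*}
So all the coefficients of Eq.~\eqref{mkdv} can be nonzero and time dependent. The cubic term is focusing for small $d<0$ and defocusing for small $d>0$.

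For small $d<0$, $s=0$ and constant $\beta$, Eq.~\eqref{mkdv} has the solution
\[
A=B=k\sqrt{6e_1/e_2}\;{\rm sech}\,k(\xi-e_1k^2\tau).
\]
This is the bright soliton of Ref.~\cite{Liu}. By Theorem~\ref{main}, it is realized by an exact two-layer flow up to an error $O(\e^2)$, for $|t|\le T\e^{-3}$. For $n=1$, Theorem~\ref{grave} gives the initial flow explicitly. If instead $A_0$ is neither even nor odd, then $B\ne\pm A$. The theorems then produce exact flows in which the two layers carry different waves, related only by Eq.~\eqref{PT}.

\section{Conclusion and discussion}

In a channel, the nonlocal VCmKdV equation \eqref{mkdv} is a rigorous long-wave limit of the two-layer system. Its coefficients are given by Eq.~\eqref{coef}. Each of its Schwartz solutions describes an exact nonlocal flow, with relative error $O(\e)$, over an arbitrary interval of the slow time. No smallness or analyticity of $A_0$ is required. The case $F_0=0$ also justifies the local mKdV and Gardner equations for barotropic Rossby waves.

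The results have definite limits. They concern the subfamily $e_5=e_6=e_8=0$ of Eq.~\eqref{Liu}, in the scaling that the walls require. For higher modes or variable $\beta$, the initial data must be prepared to high order, and we have not tried to optimize the exponents in Theorem~\ref{main}. The proofs use the decay of $A$, so periodic waves and kinks are not covered. These cases, and modes with critical layers, need further ideas.

\end{document}
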